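\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ht}{\widetilde{H}_0}
\newcommand{\Bt}{\widetilde{B}_0}
\newcommand{\Nb}{\overline{N_0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Hecke algebras of normalizers and the coinvariant algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gobet and Marin that the generic Hecke
algebra of the normalizer of a parabolic subgroup of a complex reflection group
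is a semidirect product. The proof uses no complement in the normalizer and
applies to all reflection subgroups. We also give short proofs of their two
criteria for non-generic parameters, the second in a corrected form.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $W<\GL_n(\C)$ be a finite complex reflection group and $W_0$ a reflection
subgroup, for instance a parabolic one. Put $N_0=N_W(W_0)$ and $\Nb=N_0/W_0$.
Marin \cite{Ma} attached to this pair an algebra $\Ht$ which deforms the group
algebra of $N_0$. It is graded by $\Nb$, and its identity component is the Hecke
algebra $H_0$ of $W_0$. One would like to know when it is a semidirect product
$\Nb\ltimes H_0$.

Gobet, Henderson and Marin \cite{GHM} showed that this always holds for real
groups $W$. For complex groups, Gobet and Marin \cite[Theorems 1.1 and 2.7]{GM}
proved it when $W_0$ is parabolic, the parameters are generic, and the base field
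is large enough. Our main purpose is to give a simpler proof of their theorem,
which also removes the assumption on $W_0$.

\begin{theorem}\label{thm:generic}
Let $W_0$ be any reflection subgroup of $W$, and let $F$ be the field of rational
functions over $\Q$ in the parameters of $\Ht$. There is a finite extension $F'$
of $F$ such that $\Ht\simeq\Nb\ltimes H_0$ over every field $K\supset F'$. In
particular this holds over every algebraically closed field containing $F$.
\end{theorem}

Besides the freeness theorem for Hecke algebras, the proof in \cite{GM} has two
ingredients. The monodromy of a Knizhnik--Zamolodchikov connection identifies
$\Ht$ with $KN_0$. The decomposition then comes from the theorem of Muraleedaran
and Taylor \cite{MT} that a parabolic subgroup has a complement in its
normalizer, which is proved case by case.

We keep the freeness theorem and use neither of these two ingredients. To split
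$\Ht$ it is enough to find an $\Ht$-module which is free of rank one over $H_0$.
For the group algebra of $N_0$, the coinvariant algebra of $W_0$ is such a module,
by Chevalley's theorem. This module is projective, so it deforms. That is the
whole argument, and it is carried out in Section~\ref{sec:general}. It applies
even when $W_0$ has no complement in $N_0$, a situation which does occur
\cite[Section 6]{GHM}.

\medskip

Gobet and Marin also give two criteria for special parameters. In the next two
statements, $K$ is any commutative ring and the parameters are arbitrary units of
$K$. We write $\Delta(k)$ for Garside's element of the braid group on $k$ strands.

\begin{theorem}\label{thm:series}
Let $W=G(de,e,n)$ and $W_0=G(de,e,n_0)\times\prod_k G(1,1,k)^{b_k}$. Suppose that,
for each $k$ with $b_k\neq0$,
\begin{itemize}
\item[(a)] $\Delta(k)^2$ is a $de$-th power in the Hecke algebra of the factor
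$G(1,1,k)=\Sym_k$;
\item[(b)] if $d>1$, $e>1$ and $n_0\geq1$, then $\sigma^{kd}$ is a $de$-th power in
$K[\sigma]\subset H_0$, where $\sigma$ is a braided reflection around $z_1=0$.
\end{itemize}
Then $\Ht\simeq\Nb\ltimes H_0$.
\end{theorem}

This contains \cite[Theorem 1.2]{GM}, where the root in (a) is required to be
the inverse of a polynomial in $\Delta(k)$. As in \cite{GM}, we lift the
complement of \cite{MT} and correct the lifts by the given roots. The difference
is that our lifts are straight paths in a torus. This replaces the reduced
expressions, the braid computations and the passage from $G(de,1,n)$ to
$G(de,e,n)$ in \cite[Sections 3 and 4]{GM}. The proof is in
Section~\ref{sec:series}.

The last criterion concerns maximal parabolic subgroups. It involves the full
twist $\pi_0$ and the canonical central element $z_{B_0}$ of the braid group of
$W_0$, which are recalled in Section~\ref{sec:maximal}.

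\begin{theorem}\label{thm:maximal}
Let $W$ be irreducible, let $W_0$ be a parabolic subgroup of rank $n-1$, and
suppose that $m=|\Nb|$ is a regular number for $W$. If some polynomial $T$ over
$K$ satisfies $T(z_{B_0})^m=\pi_0^{-1}$ in $H_0$, then $\Ht\simeq\Nb\ltimes H_0$.
\end{theorem}

In exceptional types the regularity assumption holds for all but two classes of
maximal parabolic subgroups, and we treat those two directly. This gives a
corrected form of \cite[Theorem 1.3]{GM}. A correction is needed, since the
statement in the version of \cite{GM} that we cite has a counterexample
(Example~\ref{ex:G26}). We do not revisit the computations of
\cite[Section 6]{GM} for non-maximal parabolic subgroups.

\section{General results}\label{sec:general}

\subsection{The braid group and the Hecke algebra of a normalizer}

Let $X\subset X_0$ be the complements in $\C^n$ of the reflecting hyperplanes of
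$W$ and of $W_0$, and fix $x\in X$. If a subgroup $G$ of $W$ stabilizes
$Y\in\{X,X_0\}$, let $\Pi(G,Y)$ be the group of pairs $(w,\gamma)$, where $w\in G$
and $\gamma$ is a homotopy class of paths in $Y$ from $x$ to $wx$. The product is
\[
(w,\gamma)(w',\gamma')=(ww',\ \gamma\text{ followed by }w\gamma').
\]
When $G$ acts freely, this group is $\pi_1(Y/G)$. In particular the braid group of
$W_0$ is $B_0=\Pi(W_0,X_0)$.

The group $\Bt$ is defined as the quotient of $\pi_1(X/N_0)=\Pi(N_0,X)$ by the
meridians around the hyperplanes which do not belong to $W_0$. These meridians
generate the kernel of the surjection $\pi_1(X)\to\pi_1(X_0)$, see
\cite[Section 2]{GHM}. Therefore
\[
\Bt=\Pi(N_0,X_0),\qquad \Bt/B_0=\Nb .
\]
In this description the base point may be moved anywhere in $X_0$.

Let $\Bbbk=\Z[u_{s,j}^{\pm1}]$, where $s$ runs through the distinguished
reflections of $W_0$ up to $N_0$-conjugacy, and $0\leq j<o(s)$, with $o(s)$ the
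order of $s$. Its field of fractions is $F$. For a commutative $\Bbbk$-algebra
$K$, the algebras $H_0=H_0(K)$ and $\Ht=\Ht(K)$ are the quotients of $KB_0$ and
$K\Bt$ by the relations
\begin{equation}\label{eq:hecke}
\prod_j(\sigma-u_{s,j})=0,
\end{equation}
for all braided reflections $\sigma\in B_0$, where $s$ is the image of $\sigma$ in
$W_0$. Their formation commutes with base change.

Conjugation by $\Bt$ permutes the relations \eqref{eq:hecke}. So if they generate
the ideal $I$ of $KB_0$, they generate the ideal $\bigoplus_g\tilde g I$ of $K\Bt$,
where $\tilde g\in\Bt$ is a lift of $g\in\Nb$. This gives the grading of \cite{Ma}:
\begin{equation}\label{eq:grading}
\Ht=\bigoplus_{g\in\Nb}[gH_0],\qquad [gH_0]=\tilde gH_0=H_0\tilde g .
\end{equation}
For $K=\C$ and $u_{s,j}=e^{2\pi\ii j/o(s)}$, the relations read $\sigma^{o(s)}=1$.
The elements $\sigma^{o(s)}$ are the meridians, which generate $\pi_1(X_0)$. Hence
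this specialization turns $H_0\subset\Ht$ into $\C W_0\subset\C N_0$.

We shall use the freeness theorem, conjectured in \cite{BMR}. Its proof is the
work of many authors and was completed in \cite{Ts}; see also \cite{Et}.

\begin{theorem}\label{thm:free}
The $K$-module $H_0$ is free of rank $|W_0|$.
\end{theorem}

By \eqref{eq:grading}, each $[gH_0]$ is then free of the same rank.

\subsection{A splitting criterion}

A \emph{splitting} of $\Ht$ is a family of elements $\psi(g)\in[gH_0]$, for
$g\in\Nb$, such that
\begin{equation}\label{eq:splitting}
\psi(1)=1,\qquad \psi(g)\psi(h)=\psi(gh).
\end{equation}
In that case $\psi(g)$ has inverse $\psi(g^{-1})\in[g^{-1}H_0]$. It therefore
normalizes $H_0$, and $[gH_0]=\psi(g)H_0$. So a splitting gives an isomorphism
$\Ht\simeq\Nb\ltimes H_0$ which respects the grading and is the identity on $H_0$.
All our isomorphisms are of this kind.

The following lemma is a special case of a standard principle of Clifford theory,
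which relates extensions of modules to splittings (see \cite{Da,NvO}).

\begin{lemma}\label{lem:criterion}
If some $\Ht$-module $M$ is free of rank one over $H_0$, then $\Ht$ has a splitting.
\end{lemma}

\begin{proof}
Let $v$ be a basis of $M$ over $H_0$. Since $[gH_0]=\tilde gH_0$ and $\tilde g$ is
invertible, the map $a\mapsto av$ is a bijection $[gH_0]\to M$. Let $\psi(g)$ be the
unique element of $[gH_0]$ which fixes $v$. Then $\psi(1)=1$. The product
$\psi(g)\psi(h)$ lies in $[ghH_0]$ and fixes $v$, so it equals $\psi(gh)$.
\end{proof}

\subsection{The generic case}

Let $M$ be the coinvariant algebra of $W_0$, that is, the quotient of
$\C[z_1,\dots,z_n]$ by the ideal generated by the homogeneous $W_0$-invariants of
positive degree. Chevalley's theorem states that $M$ is the regular
representation of $W_0$ (\cite{Ch}, \cite[Ch.~V, \S5.2]{Bo}). Since $N_0$ normalizes
$W_0$, it preserves the ideal and acts on $M$; this action is familiar from twisted
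invariant theory \cite{BLM}. Thus \emph{$M$ is a $\C N_0$-module which is free of
rank one over $\C W_0$.}

Let $R=\C[[t_{s,j}]]$, with maximal ideal $\mm$. We embed $\Bbbk$ in $R$ by
$u_{s,j}\mapsto e^{2\pi\ii j/o(s)}+t_{s,j}$.

\begin{proposition}\label{prop:formal}
The algebra $A=\Ht(R)$ has a splitting.
\end{proposition}

\begin{proof}
The algebra $A$ is free of finite rank over $R$, hence $\mm$-adically complete, and
$A/\mm A=\C N_0$. Let $v$ be a basis of $M$ over $\C W_0$. As $M$ is a cyclic module
over the semisimple algebra $\C N_0$, we may identify it with $(\C N_0)\bar\varepsilon$
for some idempotent $\bar\varepsilon$. By completeness, $\bar\varepsilon$ lifts to
an idempotent $\varepsilon\in A$ \cite[Theorem 21.31]{Lam}.

The $A$-module $A\varepsilon$ is a direct summand of $A$. It is therefore free of
finite rank over the local ring $R$, and its reduction modulo $\mm$ is $M$. Lift $v$
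to $\tilde v\in A\varepsilon$, and consider
\[
H_0(R)\longrightarrow A\varepsilon,\qquad a\longmapsto a\tilde v .
\]
This is a map between free $R$-modules of finite rank. Modulo $\mm$ it is the
bijection $\C W_0\to M$, so its determinant is a unit. Hence $A\varepsilon$ is free
of rank one over $H_0(R)$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Choose a $\Bbbk$-basis of each $[gH_0]$. Then \eqref{eq:splitting} becomes a finite
system of polynomial equations over $\Bbbk$ in the coordinates of the $\psi(g)$. By
Proposition~\ref{prop:formal}, it has a solution in the field of fractions of $R$,
which is an extension of $F$. By the Nullstellensatz, it has a solution in a finite
extension $F'$ of $F$, and so in every field containing $F'$.
\end{proof}

\begin{example}
Let $W=\langle w\rangle$ be cyclic of order $4$ and $W_0=\langle w^2\rangle$. There is
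no complement. Nevertheless, with $\varepsilon_\pm=(1\pm w^2)/2$, the element
$w(\varepsilon_++\ii\varepsilon_-)$ has square $1$ and gives a splitting of $\C W$
over $\C W_0$.
\end{example}

\section{Groups of type $G(de,e,n)$}\label{sec:series}

This section proves Theorem~\ref{thm:series}. It uses neither
Theorem~\ref{thm:free} nor Theorem~\ref{thm:generic}.

\subsection{The normalizer}

Put $r=de$. The group $W$ consists of the monomial matrices whose nonzero entries
are $r$-th roots of unity and have as product a $d$-th root of unity. Write
\[
\C^n=\C^{n_0}\oplus\bigoplus_{j\in J}\C^{k_j},\qquad
W_0=G(r,e,n_0)\times\prod_{j\in J}\Sym_{k_j}.
\]
If $r=1$, or if $d=n_0=1$, the first factor is itself a symmetric group for which
(a) holds trivially. We then count it among the $\Sym_{k_j}$ and take $n_0=0$. With
this convention, $G(r,e,n_0)$ fixes no nonzero vector of $\C^{n_0}$. So the fixed
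space of $W_0$ has a basis formed by the vectors $f_j=(1,\dots,1)\in\C^{k_j}$.

Let $S$ be the group of permutations $p$ of $J$ with $k_{p(j)}=k_j$ for all $j$. We
view it inside $W$, permuting the blocks and keeping the order of the coordinates
in each block. For $a\in\R^J$, let $D(a)$ be the diagonal matrix which
\begin{itemize}
\item multiplies the block $\C^{k_j}$ by $e^{2\pi\ii a_j}$, for each $j\in J$;
\item if $n_0\geq1$, multiplies $z_1$ by $e^{-2\pi\ii\sum_jk_ja_j}$ and fixes
$z_2,\dots,z_{n_0}$.
\end{itemize}
Then $D$ is a homomorphism, it is trivial on $\Z^J$, and $pD(a)p^{-1}=D(pa)$. Set
\[
\Lambda=\{a\in\tfrac1r\Z^J\ :\ D(a)\in W\}.
\]
The next lemma describes the complement of \cite[Theorem 3.12]{MT}. We include the
proof.

\begin{lemma}\label{lem:normalizer}
The map $(a,p)\mapsto D(a)p$ induces an isomorphism $(\Lambda/\Z^J)\rtimes S\simeq\Nb$.
\end{lemma}

\begin{proof}
These matrices lie in $W$ and normalize $W_0$. If $D(a)p\in W_0$, it fixes every
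$f_j$, so $p=1$ and $a\in\Z^J$. This proves injectivity.

An element $w\in N_0$ is monomial and stabilizes the fixed space of $W_0$. So it
permutes the lines $\C f_j$, which are the lines of minimal support in that space,
and it preserves the sizes of their supports. Hence there are $p\in S$ and
$a\in\frac1r\Z^J$ such that $w'=(D(a)p)^{-1}w$ fixes every $f_j$. This means that
$w'\in G(r,1,n_0)\times\prod_j\Sym_{k_j}$. If $n_0=0$, then $w'\in W_0$. If $n_0\geq1$,
then $\det D(a)=1$, so $D(a)$ and $w'$ lie in $W$, and again $w'\in W_0$. In both
cases $a\in\Lambda$ and $w\in D(a)pW_0$.
\end{proof}

\subsection{Lifting along a torus}

Take as base point the vector $x\in X_0$ whose component in each block of size $k$,
including the block $\C^{n_0}$, is $(1,2,\dots,k)$. It is fixed by $S$. Moreover
$D(a)x\in X_0$ for all $a\in\R^J$, because within each block the coordinates have
distinct nonzero moduli. We can therefore define elements of $\Bt$ by
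\[
\tau(a)=\bigl(D(a),\ t\mapsto D(ta)x\bigr)\quad(a\in\Lambda),\qquad
\hat p=(p,\ \text{constant path})\quad(p\in S).
\]
Any two paths in $\R^J$ with the same ends are homotopic, so $\tau$ is a homomorphism.
So is $p\mapsto\hat p$, and $\hat p\,\tau(a)\,\hat p^{-1}=\tau(pa)$.

The space $X_0$ and the group $B_0$ are direct products indexed by the blocks. Let
$B^{(j)}\subset B_0$ be the braid group of the factor $\Sym_{k_j}$. Conjugation by
$\hat p$ is the standard identification $B^{(j)}\to B^{(p(j))}$.

If $n_0\geq1$, let $\sigma\in B_0$ be given by the path which multiplies the first
coordinate of $x$ by $e^{2\pi\ii t/d}$. The disc $|z_1|\leq1$, with the other
coordinates those of $x$, meets no reflecting hyperplane of $W_0$ other than
possibly $z_1=0$. So $\sigma$ is a braided reflection around $z_1=0$ if $d>1$, and
$\sigma=1$ if $d=1$. If $n_0=0$, put $\sigma=1$. In all cases $\sigma$ commutes with
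the $\hat p$.

Let $\epsilon_j$ be the $j$-th basis vector of $\Z^J$. The loop $\tau(\epsilon_j)$ turns
the $j$-th block once and, if $n_0\geq1$, turns the first coordinate $-k_j$ times. Hence
\begin{equation}\label{eq:loop}
\tau(\epsilon_j)=\Delta_j^2\,\sigma^{-k_jd},
\end{equation}
where $\Delta_j$ is the copy of $\Delta(k_j)$ in $B^{(j)}$.

\begin{lemma}\label{lem:square}
Let $(w,\beta)\in\Bt$, and let $(D_t)_{0\leq t\leq1}$ be a path in $\GL_n(\C)$ from $1$
to an element of $N_0$. Suppose that each $D_t$ commutes with $w$ and maps the path
$\beta$ into $X_0$. Then $(D_1,\,t\mapsto D_tx)$ commutes with $(w,\beta)$.
\end{lemma}

\begin{proof}
The paths defining the two products are the two halves of the boundary of the
square $(t,t')\mapsto D_t\beta(t')$, which lies in $X_0$.
\end{proof}

Applying this with $D_t=D(ta)$ shows that $\tau(a)$ commutes with $\sigma$ and with
every $B^{(j)}$.

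\begin{proof}[Proof of Theorem~\ref{thm:series}]
For each block size $k$, choose $\lambda_k$ in the Hecke algebra of $\Sym_k$ and
$\nu_k\in K[\sigma]$ such that
\[
\lambda_k^r=\Delta(k)^2,\qquad \nu_k^r=\sigma^{kd}.
\]
They exist by (a) and (b); when (b) is void, $\nu_k=\sigma^k$ will do, since then
$e=1$ or $\sigma=1$. Both elements are invertible. Blocks of equal size have the
same parameters, since $S\subset N_0$. Let $\rho_j\in H_0^\times$ be the product of
$\nu_{k_j}^{-1}$ and the copy of $\lambda_{k_j}$ in the $j$-th block.

The $\rho_j$ commute with each other and with $\tau(\Lambda)$. They satisfy
$\hat p\rho_j\hat p^{-1}=\rho_{p(j)}$, and $\rho_j^r=\tau(\epsilon_j)$ by
\eqref{eq:loop}. Therefore
\[
\theta(a)=\tau(a)\prod_{j\in J}\rho_j^{-ra_j}
\]
defines a homomorphism $\Lambda\to\Ht^\times$ which is trivial on $\Z^J$ and satisfies
$\hat p\,\theta(a)\,\hat p^{-1}=\theta(pa)$. So $(a,p)\mapsto\theta(a)\hat p$ is a
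homomorphism on $(\Lambda/\Z^J)\rtimes S$. The element $\theta(a)\hat p$ is homogeneous
of degree $D(a)pW_0$. By Lemma~\ref{lem:normalizer}, we have a splitting.
\end{proof}

\section{Parabolic subgroups of maximal rank}\label{sec:maximal}

Let $W$ be irreducible, and let $W_0$ be a parabolic subgroup whose fixed space is a
line $L$. Then $N_0$ is the stabilizer of $L$, and $\Nb$ acts faithfully on $L$. So
$\Nb$ is cyclic. Let $m$ be its order and $\zeta=e^{2\pi\ii/m}$. To give a splitting
is to give an element of $\Ht$ which is homogeneous of degree a generator of $\Nb$
and whose $m$-th power is $1$.

The full twist is $\pi_0=(1,\,t\mapsto e^{2\pi\ii t}x)$. Let $Z_t$ be the linear map
which fixes $L$ pointwise and acts by $e^{2\pi\ii t/c}$ on each irreducible component
of $W_0$, where $c$ is the order of the center of that component. Then
$z_{B_0}=(Z_1,\,t\mapsto Z_tx)$. The maps $Z_t$ commute with $N_0$ and preserve $X_0$, so
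$z_{B_0}$ is central in $\Bt$ by Lemma~\ref{lem:square}.

\subsection{The regular case}

The number $m$ is \emph{regular} if some element of $W$ has a $\zeta$-eigenvector in
$X$. We use Springer's theorem that the maximal $\zeta$-eigenspaces of elements of
$W$ form a single $W$-orbit \cite[Theorem 3.4]{Sp}. The passage from a regular
eigenvector to a root of the full twist goes back to Brou\'e and Michel \cite{BM}.

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Some element of $N_0$ acts on $L$ by $\zeta$, so $L$ lies in a maximal
$\zeta$-eigenspace, say that of $w\in W$. Then $w\in N_0$, and its image generates
$\Nb$. By regularity and Springer's theorem, this eigenspace contains a point
$x\in X$, which we take as base point. As $W$ acts freely on $X$, we have $w^m=1$.
Hence $b=(w,\,t\mapsto e^{2\pi\ii t/m}x)$ satisfies $b^m=\pi_0$, and
$(b\,T(z_{B_0}))^m=1$.
\end{proof}

\subsection{Exceptional types}

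Let $W$ be exceptional. The orders $m$ are known from \cite[Theorem 5.5]{MT}, see
\cite[Section 5]{GM}. They fall into three cases.

\smallskip
(1) In most cases $N_0=W_0\times Z(W)$. Then $m=|Z(W)|$ is regular, and the proof
above reduces to the argument of \cite{GM}. If $W_0$ is irreducible, then
$\pi_0=z_{B_0}^{|Z(W_0)|}$, and our hypothesis is exactly the hypothesis
\begin{equation}\label{eq:GM}
T(z_{B_0})^{|Z(W)|}=z_{B_0}^{-|Z(W_0)|}
\end{equation}
of \cite[Theorem 1.3]{GM}.

\smallskip
(2) In rank at least $3$, the other cases occur in $G_{25}$, $G_{33}$ and $E_6$, with
$m=6$, $6$ and $2$. These numbers divide the regular numbers $12$, $18$ and $12$, so they
are regular. For $(G_{25},(\Z/3\Z)^2)$ our hypothesis is $T(z_{B_0})^6=z_{B_0}^{-3}$, and
for $(G_{33},D_4)$ it is $T(z_{B_0})^6=z_{B_0}^{-2}$. These are the conditions reached by
computation in \cite[Sections 5.3 and 5.4]{GM}. For real groups such as $E_6$, no
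hypothesis is needed \cite{GHM}.

\smallskip
(3) There remains one class in each of $G_{13}$ and $G_{15}$. Here $|W_0|=2$ and $m=2c$,
where $c=|Z(W)|$ is even. Let $\sigma=z_{B_0}$, and assume that $\sigma=h^c$ for some
$h\in H_0$. This is what \cite[Sections 5.1 and 5.2]{GM} use, under the assumptions of
\cite[Corollary 5.2]{GM}. Note that $h$ is central in $\Ht$, because $\sigma$ is.

Choose $w\in N_0$ acting by $\zeta$ on $L$, and a base point $x\neq0$ on the line
orthogonal to $L$. Since $-1\in W$ and $w^c$ acts on $L$ by $-1$, we have
$-w^c\in W_0$, so $w^m=1$. Write $wx=\zeta^lx$ and
$b=(w,\,t\mapsto e^{2\pi\ii lt/m}x)$. Then $b^m=\pi_0^l=\sigma^{2l}=h^{lm}$, so $bh^{-l}$
gives a splitting.

\smallskip
Finally, for reducible $W_0$ the element $\pi_0$ cannot in general be replaced by
$z_{B_0}^{|Z(W_0)|}$.

\begin{example}\label{ex:G26}
Take $W=G_{26}$ and $W_0=\Z/2\Z\times\Z/3\Z$. Then $N_0=W_0\times Z(W)$ and
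$|Z(W)|=|Z(W_0)|=6$. Let $\sigma_1,\sigma_3$ be the braided reflections of the two
factors, with generic parameters $v_0,v_1$ and $u_0,u_1,u_2$, and let
$K=\C(v_0,v_1,u_0,u_1,u_2)$. The inverse of $z_{B_0}=\sigma_1\sigma_3$ in $H_0$ is a
polynomial in $z_{B_0}$, so \eqref{eq:GM} has a solution.

On the other hand, $\Bt$ is generated by $B_0$ and the central element
$z=(\zeta\,\mathrm{Id},\,t\mapsto e^{2\pi\ii t/6}x)$, with
$z^6=\pi_0=\sigma_1^2\sigma_3^3$. Thus
\[
\Ht\simeq\prod_{i,j}K[z]/(z^6-v_i^2u_j^3).
\]
This algebra is commutative and has no $K$-algebra homomorphism to $K$. A commutative
semidirect product $\Nb\ltimes H_0$ would be $K\Nb\otimes H_0$, which has one. So $\Ht$
is not a semidirect product over this field.
\end{example}

\end{document}
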